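# Transmission and Reflection Thresholds for Colliding Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two condensates released from opposite sides of a harmonic trap may pass through each other or bounce. Simulations by Wirthwein, Haas and Chiow suggest that the boundary between these outcomes lies above the static miscibility line and rises with the trap frequency. We prove both statements for the coupled one-dimensional Gross-Pitaevskii equations at large release distance, and we determine the scaling of the boundary. Let Gaussian clouds start at $\pm a$ oscillator lengths, with dimensionless interspecies coupling $h\le e^{2a^2}$. The probability that two unlike atoms have exchanged sides after the first collision lies between $1-C(1+h)/a^2$ and $Ca/\sqrt h$. The critical coupling is therefore of order $a^2$, or $g_{12}^c\asymp a^2\sqrt{\hbar^3\omega_z/m_0}/N$ in physical units. We also bound the time-averaged separation over any number of trap periods. No variational ansatz or numerical input is used.

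## I. Introduction

A uniform mixture of two condensates separates when $g_{12}>\sqrt{g_{11}g_{22}}$. Confinement shifts this static threshold [2,3], and the threshold need not predict the outcome of a collision. Eto *et al.* observed miscible clouds that bounce and immiscible clouds that penetrate each other [4].

Wirthwein, Haas and Chiow [1] simulated two Gaussian clouds released in a one-dimensional harmonic trap. They found transmission at weak repulsion, bouncing at strong repulsion, and long transients in between. Their dynamical boundary appeared to lie above the static one and to rise with the trap frequency. They left its location open.

The closest analytical work is that of Navarro, Carretero-González and Kevrekidis [2], who reduce the motion to an effective potential by a Gaussian ansatz. Comparing the overlap energy with the collision energy, in the spirit of Refs. [2,4], suggests a threshold $h\sim a^2$ in the units defined below.

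This estimate proves neither direction. The clouds can deform or tunnel, and counterflowing condensates are dynamically unstable [5]. A growth rate of order $h$, acting for a time $1/a$, can amplify a disturbance by $e^{Ch/a}$. Ordinary perturbation theory thus fails near $h\sim a$, far below the proposed threshold. Rigorous studies of fast solitons treat fixed couplings [6], or an impurity whose strength is proportional to the velocity [7]. To our knowledge, no transmission-reflection threshold has been proved for the present problem.

We first define the model and the quantities that describe a collision. We then state matching transmission and reflection bounds, followed by bounds for repeated collisions. The proofs are given in Sec. V, and we close with the limits of the results.

## II. Theoretical model

Each cloud contains $N$ atoms of mass $m_0$. We measure time in units of $1/\omega_z$ and length in units of $\ell_z=\sqrt{\hbar/m_0\omega_z}$. The equations of Ref. [1] become

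$$
i\partial_t\psi_j=\left(-\tfrac12\partial_x^2+\tfrac12x^2+g_jn_j+hn_k\right)\psi_j,\qquad n_j=|\psi_j|^2,\quad \int n_j=1. \tag{1}
$$

Throughout, $k=3-j$ labels the other species. The couplings are

$$
g_j=\frac{Ng_{jj}}{\hbar\omega_z\ell_z}\ge0,\qquad h=\frac{Ng_{12}}{\hbar\omega_z\ell_z}\ge0 . \tag{2}
$$

We do not assume $g_1=g_2$. Primes denote spatial derivatives, $\hat p=-i\partial_x$, and $\|\cdot\|$ is the $L^2$ norm. The conserved energy is

$$
E=\tfrac12\sum_j\left(\|\psi_j'\|^2+\|x\psi_j\|^2\right)+U,\qquad U=\int\mathsf u,\qquad \mathsf u=\tfrac12g_1n_1^2+\tfrac12g_2n_2^2+hn_1n_2 .
$$

As usual for defocusing cubic equations in one dimension, the energy controls $\|\psi_j\|_\infty$, and Schwartz data give global Schwartz solutions.

## III. Analytical modeling

We use the initial configuration of Ref. [1], with a general release distance $a\ge1$:

$$
\psi_j(0,x)=\pi^{-1/4}e^{-(x+e_ja)^2/2},\qquad e_j=(-1)^j .
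$$

Cloud 1 starts on the right. The initial interaction energy and the total energy are

$$
U_0=\frac{(g_1+g_2)/2+he^{-2a^2}}{\sqrt{2\pi}},\qquad E=1+a^2+U_0 .
$$

The condition $h\le e^{2a^2}$ says that the initial overlap costs less than one trap quantum.

We follow the separation and the exchange probability,

$$
\delta(t)=\int x(n_1-n_2)\,dx,\qquad P(t)=\iint_{x_1<x_2}n_1(x_1)n_2(x_2)\,dx_1dx_2 .
$$

Initially $P(0)=\frac12\operatorname{erfc}(\sqrt2a)\le\frac12e^{-2a^2}$. The first collision is centered at $t=\pi/2$. Transmission means $P(\pi)\approx1$, and reflection means $P(\pi)\approx0$.

Put $\tau=t-\pi/2$, $n=n_1+n_2$ and $J=x\cos\tau-\hat p\sin\tau$. We also need

$$
W=\psi_1'\psi_2-\psi_1\psi_2',\qquad D=\int\left(n'^2+2|W|^2+2n\mathsf u\right),
$$

$$
I=\tfrac12\iint|x_1-x_2|\,n(x_1)n(x_2),\qquad F=\tfrac12\sum_j\|J\psi_j\|^2+U\sin^2\tau .
$$

**Lemma 1.** With $I_*=\sqrt{16E/3}$,

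$$
\dot P=-\operatorname{Im}\int\bar\psi_1\bar\psi_2W,\qquad \ddot\delta+\delta=2h\operatorname{Re}\int\bar\psi_1\bar\psi_2W, \tag{3}
$$

$$
\ddot I+I=D,\qquad \dot F=U\sin\tau\cos\tau, \tag{4}
$$

$$
|I\cos\tau-\dot I\sin\tau|\le\sqrt{16F/3},\qquad I\le I_*,\qquad|\dot I|\le I_* . \tag{5}
$$

The identities (4) are versions of the bilinear virial identity [8,9] and the pseudoconformal law in a trap [10]. Two immediate consequences of the lemma are

$$
|\dot P|\le\sqrt{\frac{UD}{2h}},\qquad \int_{t_1}^{t_2}D\,dt\le(2+t_2-t_1)I_* . \tag{6}
$$

## IV. Results

Fix any $g_*>0$ and assume $g_1,g_2\le g_*$. The positive constants $c,C$ depend only on $g_*$ and may change from line to line.

**Theorem 1 (transmission).** For all $a\ge1$ and $h\ge0$,

$$
P(\pi)\ge1-C\,\frac{1+h}{a^2},\qquad|\delta(\pi)+2a|\le C\sqrt{1+h}.
$$

**Theorem 2 (reflection).** For all $a\ge1$, $h>0$ and $0\le t\le\pi$,

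$$
P(t)\le P(0)+48\,(1+2U_0)^{1/4}\sqrt{E/h}.
$$

When $h\le e^{2a^2}$, the two theorems combine to give

$$
\boxed{\;1-C\,\frac{1+h}{a^2}\;\le\;P(\pi)\;\le\;C\,\frac{a}{\sqrt h}\;} \tag{7}
$$

For large $a$, the continuous function $h\mapsto P(\pi)$ therefore crosses $1/2$ in this range, and every crossing satisfies $ca^2\le h_c\le Ca^2$. By Eq. (2),

$$
c\,\frac{a^2}{N}\sqrt{\frac{\hbar^3\omega_z}{m_0}}\;\le\;g_{12}^c\;\le\;C\,\frac{a^2}{N}\sqrt{\frac{\hbar^3\omega_z}{m_0}}. \tag{8}
$$

At fixed $N$ and $g_{jj}$, the couplings $g_j$ decrease with $\omega_z$. Hence Eq. (8) is uniform over all trap frequencies above any fixed positive value. The ratio $g_{12}^c/\sqrt{g_{11}g_{22}}$ diverges with either $a$ or $\omega_z$.

The order parameter of Ref. [1] is the time-averaged separation. Let a bar denote the average over $0\le t\le2\pi M$, where $M$ is any positive integer.

**Theorem 3 (repeated collisions).**

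(a) For every $M$, $\;|\bar\delta|\le2hE^{1/3}$.

(b) If $Mh\le c\sqrt a$, then $|\bar\delta|\le Ch/\sqrt a$.

(c) Throughout the $M$ periods,

$$
P(t)\le P_M:=P(0)+1.1\,(2\pi M+1)\,E^{3/4}h^{-1/2},
$$

and $\bar\delta\ge\frac13-4\sqrt{EP_M}$.

In particular, $|\bar\delta|\le1/10$ for $h\le c\sqrt a/M$, whereas $\bar\delta\ge1/4$ for $CM^2a^7\le h\le e^{2a^2}$. For fixed $M$ and fixed sufficiently large $a$, the crossover in $\bar\delta$ thus also occurs at values of $g_{12}$ between two constant multiples of $\sqrt{\omega_z}$. It lies above the static line once $a$ is large enough.

## V. Methods

### A. Proof of Lemma 1

Let $\mathcal J_j=\operatorname{Im}\bar\psi_j\psi_j'$ and $\mathcal J=\mathcal J_1+\mathcal J_2$. The local conservation laws are

$$
\partial_tn_j+\mathcal J_j'=0,\qquad \partial_t\mathcal J+\mathsf T'=-xn,\qquad \mathsf T=\sum_j|\psi_j'|^2-\tfrac14n''+\mathsf u .
$$

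Thus $\dot P=\int(n_1\mathcal J_2-n_2\mathcal J_1)$. Ehrenfest's theorem gives $\ddot\delta+\delta=-2h\int n_1n_2'$. These are Eqs. (3).

Put $\mathcal N(x)=\int_{-\infty}^xn$ and $\nu=2\mathcal N-2$. Then $I=\int x\nu n$, $\dot I=\int\nu\mathcal J$, and

$$
\ddot I+I=2\int(n\mathsf T-\mathcal J^2).
$$

Lagrange's identity, $n\sum_j|\psi_j'|^2=\frac14n'^2+\mathcal J^2+|W|^2$, turns the right side into $D$. Since $\int\nu^2n=8/3$, the Cauchy-Schwarz inequality gives Eqs. (5).

Finally, the trap energy $\mathcal V=\frac12\int x^2n$ obeys $\ddot{\mathcal V}=2E-4\mathcal V-U$. Differentiating

$$
F=\mathcal V\cos2\tau-\tfrac12\dot{\mathcal V}\sin2\tau+E\sin^2\tau
$$

completes the proof. ∎

### B. Proof of Theorem 2

At release, $F=F_0=\frac12+U_0$, and $F$ decreases until $\tau=0$. For $0<\tau<\pi/2$ put $\varsigma=\sin\tau$. Equation (4) gives

$$
\frac{dF}{d\varsigma}=U\varsigma\le\min(E\varsigma,\,F/\varsigma).
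$$

In particular,

$$
F/\sin\tau\ \text{ is nonincreasing on }(0,\pi/2]. \tag{9}
$$

With $\varsigma_0=\sqrt{2F_0/E}$, it follows that $F\le E\varsigma_0\max(\varsigma_0,|\sin\tau|)$ for $|\tau|\le\pi/2$.

Divide this time interval into the sets

$$
\Omega_0=\{|\sin\tau|\le\varsigma_0\},\qquad \Omega_l=\{2^{l-1}\varsigma_0<|\sin\tau|\le2^l\varsigma_0\}\quad(l\ge1).
$$

The set $\Omega_l$ has measure at most $\pi2^l\varsigma_0$, and on it $U\le\min(E,F/\sin^2\tau)\le2^{1-l}E$. Hence

$$
\int_{\Omega_l}U\le2\pi E\varsigma_0 .
$$

The function $K=I\cos\tau-\dot I\sin\tau$ obeys $\dot K=-D\sin\tau$. By Eq. (5), $|K|\le2^{l/2}\varsigma_0I_*$ on $\Omega_l$. For $l\ge1$, integration over the two intervals of $\Omega_l$ gives

$$
\int_{\Omega_l}D\le8\cdot2^{-l/2}I_* .
$$

For $l=0$ the same bound follows from Eq. (6). Applying Cauchy-Schwarz on each set,

$$
\int_0^\pi|\dot P|\,dt\le\left(\frac{32\pi}{\sqrt3}\,\frac{E\sqrt{2F_0}}h\right)^{1/2}\sum_{l\ge0}2^{-l/4}\le48\,(2F_0)^{1/4}\sqrt{E/h}.\qquad∎
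$$

### C. Proof of Theorem 3

Integration by parts over whole periods gives $\bar f=\overline{(1-\cos t)(\ddot f+f)}$ for any smooth $f$. In particular, $\bar I=\overline{(1-\cos t)D}$. Also, the inequalities $\|n\|^2\le2\|n\|_\infty$ and $\|n\|_\infty^2\le\|n\|\|n'\|$ imply $\|n\|^6\le16D$.

*(a)* Equation (3) gives $|\ddot\delta+\delta|\le h\|n\|\|W\|\le2^{1/6}hD^{2/3}$. Jensen's inequality with the weight $1-\cos t$ yields

$$
|\bar\delta|\le2^{1/6}h\bar I^{\,2/3}\le2hE^{1/3}.
$$

*(b)* Let $q_j=-e_ja\cos t$, and write $\psi_j=e^{i(\dot q_jx-q_j\hat p)}\tilde\psi_j$. The internal energy

$$
\mathcal E=\tfrac12\sum_j\int\left(|\tilde\psi_j'|^2+x^2|\tilde\psi_j|^2+g_j|\tilde\psi_j|^4\right)
$$

changes only through the other cloud:

$$
\dot{\mathcal E}=-h\sum_j\int\operatorname{Im}\big(\tilde\psi_j^*\tilde\psi_j'\big)\,n_k'(x+q_j)\,dx .
$$

Therefore

$$
|\dot{\mathcal E}|\le4h\mathcal E\|\psi_1\psi_2\|_\infty,\qquad|\ddot\delta+\delta|\le4h\sqrt{2\mathcal E}\,\|\psi_1\psi_2\|_\infty .
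$$

We have $|\tilde\psi_j|^2\le\min(\sqrt{2\mathcal E},\,2\mathcal E/|x|)$. Every point is at least $a|\cos t|$ from one of the centers $q_j$, so

$$
\|\psi_1\psi_2\|_\infty\le(2\mathcal E)^{3/4}(a|\cos t|)^{-1/2}.
$$

The time singularity is integrable. If $Mh\le c\sqrt a$, then $\mathcal E\le2\mathcal E(0)\le C$ throughout, and averaging proves (b).

*(c)* The bound on $P$ follows from Eq. (6), $U\le E$ and Cauchy-Schwarz.

Next, $I=\int\mathcal N(2-\mathcal N)\,dx$, and hence

$$
\frac\pi2=\int n\sqrt{\mathcal N(2-\mathcal N)}\,dx\le\|n\|\sqrt I .
$$

Thus $DI^3\ge\pi^6/2^{10}$. By Hölder's inequality,

$$
\bar I\ge\overline{[(1-\cos t)D]^{1/4}I^{3/4}}\ge\left(\frac{\pi^6}{2^{10}}\right)^{1/4}\frac{2^{5/4}}\pi>\frac23 .
$$

Let $x_1,x_2$ be independent positions with densities $n_j$ and distribution functions $\mathcal N_j$. Then

$$
\langle|x_1-x_2|\rangle=\int(\mathcal N-2\mathcal N_1\mathcal N_2)\ge I/2,\qquad\langle(x_1-x_2)^2\rangle\le4E .
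$$

Consequently $\delta=\langle|x_1-x_2|\rangle-2\langle(x_2-x_1)_+\rangle\ge I/2-4\sqrt{EP}$. Averaging completes the proof. ∎

### D. An isolated cloud

The remaining subsections prove Theorem 1. Because of the factor $e^{Ch/a}$, we need an approximate solution with exponentially small error.

We use the amplitude-phase splitting of Grenier [11] and analytic norms with a shrinking radius, as in Refs. [12,13]. The additional difficulty is that the approach lasts for order $a$ collision times. We handle it with norms built from derivatives along both classical trajectories.

Let $\chi_j$ solve Eq. (1) with $h=0$ and initial value $\pi^{-1/4}e^{-x^2/2}$. With $\hat t=\tan\tau$, define the lens transform [10] by

$$
\chi_j(t,x)=(\cos\tau)^{-1/2}e^{-ix^2\hat t/2}\,\phi_j(\hat t,x/\cos\tau).
$$

It satisfies

$$
i\partial_{\hat t}\phi_j=-\tfrac12\phi_j''+bg_j|\phi_j|^2\phi_j,\qquad b=(1+\hat t^2)^{-1/2}. \tag{10}
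$$

**Lemma 2.** There is $\lambda>0$, depending only on $g_*$, such that $|\chi_j|\le Ce^{-\lambda|x|}$ for $0\le t\le\pi$, and

$$
|\partial_{\hat t}^l\partial_z^m\phi_j|\le C^{1+m+2l}(m+2l)!\,e^{-\lambda|z|}\qquad(|\hat t|\le1). \tag{11}
$$

*Proof.* We use a standard commuting-operator argument. The operator $J_\vartheta=x\cos(t-\vartheta)-\hat p\sin(t-\vartheta)$ commutes with the linear evolution. It obeys Leibniz's rule on $|\chi|^2\chi$, with a minus sign on the conjugated factor. The norm $\|f\|_\Sigma^2=\|xf\|^2+\|f'\|^2$ is conserved by the linear evolution and is submultiplicative up to a constant.

Put $\Xi_m=\|J_\vartheta^m\chi_j\|_\Sigma/m!$. The Gaussian data satisfy $\|J_\vartheta^m\chi_j\|_\Sigma^2\le(2m+1)m!$, so

$$
\Xi_m(t)\le\sqrt3+C\int_0^t\sum_{m_1+m_2+m_3=m}\Xi_{m_1}\Xi_{m_2}\Xi_{m_3}.
$$

Energy conservation bounds $\Xi_0$. Every partial sum $\Xi$ of $\sum_{m\ge1}\varepsilon^m\Xi_m$ then obeys $\Xi\le C\varepsilon+C\int_0^t(\Xi+\Xi^3)$. For small $\varepsilon$ it stays below one on $[0,\pi]$. Hence $\|J_\vartheta^m\chi_j\|\le C^{m+1}m!$, uniformly in $\vartheta$.

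Choosing $\vartheta=t$ gives exponential decay in $L^2$, and the bound on $\chi_j'$ makes it pointwise. Choosing $\vartheta=0$ gives $\|\partial_z^m\phi_j\|\le C^{m+1}m!$. For small $\lambda$ of either sign, integration by parts yields

$$
\|e^{\lambda z}\partial_z^m\phi_j\|^2\le\|e^{2\lambda z}\phi_j\|\,\|(\partial_z+2\lambda)^m\partial_z^m\phi_j\|\le C^{2m+2}m!^2 .
$$

Sobolev's inequality now proves Eq. (11) for $l=0$.

For time derivatives, put $\mu_m=m!/(m+1)^2$ and consider bounds

$$
|\partial_{\hat t}^l\partial_z^mf|\le\text{const}\cdot R_1^mR_2^l\,\mu_{m+2l}. \tag{12}
$$

We have $\sum_l\binom ml\mu_l\mu_{m-l}\le C\mu_m$, and the coefficients of $(1+\xi)^m(1+\xi^2)^l$ are bounded by those of $(1+\xi)^{m+2l}$. Leibniz's rule therefore shows that products preserve Eq. (12), with a constant independent of $R_1,R_2$. For $R_2$ large, Eq. (10) proves Eq. (12) for $\phi_j$, with the extra factor $e^{-\lambda|z|}$, by induction on $l$. ∎

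### E. An exponentially accurate collision

**Variables.** Set

$$
\epsilon=1/a,\qquad\kappa=h/a^2,\qquad\eta=\sqrt{1+h}/a,
$$

so that $\kappa\le\eta^2$ and $\epsilon\le\eta$. If $\eta$ exceeds a fixed positive $\eta_0$, Theorem 1 follows from $P\ge0$ and $|\delta|\le2\sqrt E$. We may thus assume that $\eta$ is small, which also makes $a$ large.

With $s=a\hat t$ and $y=x/\cos\tau$, write

$$
\psi_j=(\cos\tau)^{-1/2}\exp\!\left[i\left(e_jay-\tfrac12a^2\hat t-\tfrac12x^2\hat t\right)\right]u_j(s,y).
$$

Define $X_j=\partial_s+e_j\partial_y$ and $z_j=y-e_js$. Equation (1) becomes

$$
iX_ju_j=-\frac\epsilon2u_j''+b\left(\epsilon g_j|u_j|^2+\frac\kappa\epsilon|u_k|^2\right)u_j. \tag{13}
$$

For $h=0$ its solution is $B_j=\phi_j(\epsilon s,z_j)$.

We will choose small constants $\gamma_1$ and $\gamma_2\le\gamma_1/4$, and work on

$$
s_0=-\gamma_1a\le s\le s_1=\gamma_1/\eta .
$$

Put $L=\lfloor\gamma_2a\rfloor$ and $\theta(s)=e^{\lambda\min(s,0)/4}$. We write $f\prec\varpi$ when

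$$
|X_1^lX_2^{m-l}f|\le C^{m+1}m!\,\varpi\qquad(l\le m\le L+2).
$$

Since $\epsilon^l(m+l)!\le2^lm!$ for $l\le m\le a$, Lemma 2 gives $B_j,B_j'\prec e^{-\lambda|z_j|}$. Also $b\prec1$.

**The leading phase.** Regard the following as functions of $(\hat t,z_k)$:

$$
V_j=e_j\left(\sqrt{4-2\kappa b|B_k|^2}-2\right),\qquad\Theta_j=\int_{-e_j\infty}^{z_k}V_j\,dz,\qquad Q_j=\partial_{\hat t}\Theta_j .
$$

Using $X_j=X_k+2e_j\partial_y$, we find

$$
X_j\Theta_j+\tfrac12V_j^2+\kappa b|B_k|^2=\epsilon Q_j .
$$

The square root is a convergent power series in the algebra (12). Hence

$$
V_j,V_j'\prec\kappa e^{-\lambda|z_k|},\qquad X_kV_j\prec\epsilon\kappa,\qquad Q_j\prec\kappa\min(1,e^{\lambda e_jz_k}). \tag{14}
$$

Let $\mathcal T(v)A=vA'+\frac12v'A$ and $w_j=\operatorname{sech}(\lambda z_j/2)$. Since $e_jz_k=e_jz_j+2s$,

$$
w_jB_k,\ w_jB_k'\prec\theta^4,\qquad w_jV_j,\ w_jV_j'\prec\kappa\theta^4,
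$$

$$
S_j:=\mathcal T(V_j)B_j+iQ_jB_j\prec\kappa\theta^4e^{-\lambda|z_j|/2}.
$$

The coefficients $G_j=B_j/w_j$ and $H_j=G_j'+G_jw_j'/(2w_j)$ satisfy $G_j,H_j\prec1$. For any $v$,

$$
\mathcal T(v)B_j=\tfrac12G_j(w_jv)'+H_jw_jv. \tag{15}
$$

**The corrections.** We seek an approximate solution

$$
\tilde u_j=A_je^{i(\Theta_j+\varphi_j)/\epsilon},\qquad A_j=B_j+\alpha_j,\qquad v_j=\varphi_j',
$$

with $\varphi_j$ real. An auxiliary unknown $\zeta_j$ will approximate $w_jv_j$.

Fix a small $\sigma_0$, depending only on the constants in the bounds $\prec$. Let $\Pi$ project onto wave numbers of modulus at most $\Lambda=2L/\sigma_0$. Let $\beta(s)$ be a step at $s_0$ convolved $L+3$ times with the indicator function of $[0,1]$. Then $\beta\prec1$, and $\beta=1$ for $s\ge s_0+L+3$.

Starting from zero at $s_0$, solve

$$
X_j\varphi_j=-\Pi f_j,\qquad X_j\zeta_j=-\Pi(w_jf_j'),\qquad X_j\alpha_j-\frac{i\epsilon}2\alpha_j''=-\Pi\Psi_j, \tag{16}
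$$

where $d_k=|A_k|^2-|B_k|^2$ and

$$
f_j=V_jv_j+\tfrac12v_j^2+\kappa bd_k,
$$

$$
\Psi_j=\mathcal T(V_j+v_j)\alpha_j+iQ_j\alpha_j+\tfrac12G_j\zeta_j'+H_j\zeta_j+i\epsilon bg_j\left(|A_j|^2A_j-|B_j|^2B_j\right)+\beta S_j .
$$

This is an ordinary differential equation in $\Pi L^2$. Its solution exists as long as it stays bounded. All its derivatives through order $L$ vanish at $s_0$.

**Norms.** Let $\sigma(s)\in[\sigma_0/2,\sigma_0]$. For $p=-1,0,1$ define

$$
[f]_m=\max_{l\le m}\|X_1^lX_2^{m-l}f\|_{H^1},\qquad\|f\|_p=\sum_{m=0}^L(m+1)^p\frac{\sigma^m}{m!}[f]_m .
$$

For an unknown of species $j$, define $|f|_p$ in the same way, with $[f]_m$ replaced by $\|X_k^mf\|_{H^1}$. For $p=0,1$ we have

$$
\|f\tilde f\|_{p-1}\le C\|f\|_0\|\tilde f\|_{p-1},\qquad\|f'\|_{p-1}\le C\|f\|_p\quad\text{if }\Pi f=f, \tag{17}
$$

$$
\|f\|_p\le|f|_p+C\|X_jf\|_{p-1}. \tag{18}
$$

The product bound is Leibniz's rule. For small $\sigma_0$ it also holds with $\|f\|_0$ replaced by $\varpi(s)$ whenever $f\prec\varpi(s)$. The derivative bound uses $\partial_y=(X_2-X_1)/2$ for $m<L$, and $[f']_L\le\Lambda[f]_L$ at the top order. Equation (18) holds because every derivative other than $X_k^m$ contains a factor $X_j$.

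Set

$$
Y_p=\sum_j\left(\|\alpha_j\|_p+\frac\theta\eta\|v_j\|_p+\frac1{\eta\theta}\|\zeta_j\|_p\right),\qquad\rho=\eta\theta+\epsilon .
$$

Define $Z_p$ likewise with $|\cdot|_p$ in place of $\|\cdot\|_p$.

**Lemma 3.** For suitable $\sigma(s),\gamma_1,\gamma_2,\eta_0$, the solution of Eq. (16) exists on $[s_0,s_1]$ and satisfies $Y_0\le C\eta\theta^4$. The residual of $\tilde u_j$ in Eq. (13) has $L^2$ norm at most $Ce^{-ca}$.

*Proof.* Suppose provisionally that $Y_0\le\theta^4$. Then $\|\alpha_j\|_0\le\theta^4$ and $\|v_j\|_0\le\eta\theta^3$. The equation for $v_j$ is $X_jv_j=-\Pi f_j'$.

The table bounds the $\|\cdot\|_{p-1}$ norm of each listed term, multiplied by the weight of its equation, up to a factor $C$. Each entry follows from Eq. (17) and the coefficient bounds.

| Equation | Weight | Term | Bound |
|---|---|---|---|
| $\alpha_j$ | $1$ | $\frac12G_j\zeta_j'+H_j\zeta_j$ | $\eta\theta Y_p$ |
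| | | $\mathcal T(v_j)\alpha_j$ | $\eta\theta^3Y_p$ |
| | | self-interaction | $\epsilon Y_p$ |
| | | $\beta S_j$ | $\eta^2\theta^4$ |
| $v_j$ | $\theta/\eta$ | $v_jv_j'$ | $\eta\theta^3Y_p$ |
| | | $\kappa bd_k'$ | $\eta\theta Y_p$ |
| $\zeta_j$ | $1/(\eta\theta)$ | $w_j(V_jv_j)'$ | $\eta^2\theta^2Y_p$ |
| | | $w_jv_jv_j'$ | $\eta\theta Y_p$ |
| | | $\kappa bw_jd_k'$ | $\eta\theta^3Y_p$ |

The sum of these entries is at most $C(\rho Y_p+\eta^2\theta^4)$.

The unlisted terms $\mathcal T(V_j)\alpha_j+iQ_j\alpha_j$ and $(V_jv_j)'$ contribute at most $C\eta^2Y_p$. Dispersion contributes at most $C\epsilon\Lambda Y_p\le C\gamma_2Y_p$. For small $\gamma_2$ and $\eta$, Eq. (18) therefore gives

$$
Y_p\le2Z_p+C\eta^2\theta^4 . \tag{19}
$$

To estimate $Z_0$, apply $X_k^m$ to the equations of species $j$ and take the $H^1$ energy estimate. The projector commutes with $X_k$ and is self-adjoint. The terms $e_j\partial_y$ and $i\epsilon\partial_y^2$ are skew-adjoint and drop out.

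For $f=\alpha_j$ or $v_j$, the principal transport term obeys

$$
\left|\operatorname{Re}\langle X_k^mf,\,V_j\partial_yX_k^mf\rangle_{H^1}\right|\le C\kappa\|X_k^mf\|_{H^1}^2 .
$$

In the commutator at least one $X_k$ falls on $V_j$. Equation (14) thus gives

$$
\sum_{m\le L}\frac{\sigma^m}{m!}\left\|[X_k^m,V_j]f'\right\|_{H^1}\le C\epsilon\kappa\|f\|_1 .
$$

The other unlisted terms contain no derivative of an unknown and contribute at most $C\eta^2Y_0$.

Use the table with $p=1$, together with Eq. (19). With dots now denoting $d/ds$,

$$
\dot Z_0\le\frac{\dot\sigma}\sigma(Z_1-Z_0)+C_*\rho Z_1+\left(\frac{\dot\theta}\theta+C\eta^2\right)Z_0+C\eta^2\theta^4 .
$$

The constant $C_*$ does not depend on $\gamma_1$, $\gamma_2$ or $\eta$.

Choose $\dot\sigma=-C_*\rho\sigma$ with $\sigma(s_0)=\sigma_0$. This cancels $Z_1$. Since

$$
\int_{s_0}^{s_1}\rho\,ds\le4\eta/\lambda+3\gamma_1,
$$

we have $\sigma\ge\sigma_0/2$ for small $\gamma_1$ and $\eta$.

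Gronwall's inequality, applied to $Z_0/\theta$ with $C\eta^2\le\lambda/4$, gives $Z_0\le C\eta^2\theta^4$ for $s\le0$. For $0\le s\le s_1$ it gives $Z_0\le C\eta^2(1+s)\le C\eta$. Thus $Y_0\le C\eta\theta^4$. For small $\eta$ this improves the provisional bound, so it holds on the whole interval by continuity.

It remains to estimate the residual. Since $\sigma\Lambda\ge L$, any $f$ satisfies

$$
\|(1-\Pi)f\|_{H^1}\le\Lambda^{-L}[f]_L\le\frac{(L+1)!}{L^L}\|f\|_{-1}\le C2^{-L}\|f\|_{-1}.
$$

The functions $f_j$, $f_j'$, $w_jf_j'$ and $\Psi_j$ all have bounded $\|\cdot\|_{-1}$ norm. Moreover,

$$
X_j(\zeta_j-w_jv_j)=(1-\Pi)(w_jf_j')-w_j(1-\Pi)f_j',
$$

so $\|\zeta_j-w_jv_j\|_{H^1}\le Ca2^{-L}$.

Substitution into Eq. (13) shows that the residual, apart from its phase factor, is

$$
i\left[(1-\Pi)\Psi_j+(1-\beta)S_j+\mathcal T(v_j)B_j-\tfrac12G_j\zeta_j'-H_j\zeta_j\right]-\epsilon^{-1}A_j(1-\Pi)f_j .
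$$

By Eq. (15), its norm is at most $C(a2^{-L}+e^{\lambda(s_0+L+3)})\le Ce^{-ca}$. ∎

### F. Proof of Theorem 1

**Before the collision.** Up to the time corresponding to $s_0$, compare $\psi_j$ with its value $\psi_j^0$ for $h=0$. Put $r_j=\psi_j-\psi_j^0$ and $r=\|r_1\|+\|r_2\|$. The energy bounds give $\|r_j'\|\le Ca$, and hence $\|r_j\|_\infty\le C\sqrt{ar}$.

The centers of the $\psi_j^0$ are at least $\gamma_1a$ apart. Lemma 2 therefore gives $h\||\psi_k^0|^2\psi_j^0\|\le Ce^{-ca}$. The real potential acting on $r_j$ drops out of its $L^2$ estimate, which leaves

$$
\frac{dr}{dt}\le C\left(1+a^2\sqrt{ar}\right)r+Ce^{-ca}.
$$

As long as $r\le a^{-5}$, the bracket is bounded. By continuity, $r\le Ce^{-ca}$ up to $s_0$. At that time we also have

$$
\|\tilde u_j-B_j\|\le a\|\Theta_jB_j\|\le Ce^{-ca}.
$$

**During the collision.** Now let $r_j=u_j-\tilde u_j$. Again $\|r_j'\|\le Ca$, since $-i\partial_yu_j+e_jau_j$ corresponds to $(x\sin\tau+\hat p\cos\tau)\psi_j$. The same $L^2$ estimate and Lemma 3 give

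$$
\frac{dr}{ds}\le C\left(\epsilon+\kappa a\|A_1A_2\|_\infty+a\sqrt{ar}\right)r+Ce^{-ca}.
$$

Here $\|A_1A_2\|_\infty\le C(e^{-2\lambda|s|}+\eta\theta^4)$, which has a bounded integral over $[s_0,s_1]$. As long as $r\le a^{-5}$, the other two terms in the bracket also have bounded integrals. Hence $r\le Ce^{(C\kappa-c)a}$, with constants independent of $\eta$. Reducing $\eta_0$ once more, we obtain

$$
\|u_j-\tilde u_j\|\le Ce^{-ca},\qquad\|u_j\|_\infty\le C\qquad(s_0\le s\le s_1). \tag{20}
$$

**After the collision.** The time $s_1$ corresponds to $\tan\tau_1=\gamma_1/\sqrt{1+h}$. Equation (20) gives $U\le C(1+h)$ for $0\le\tau\le\tau_1$. Equation (4) then gives $F\le C$ at $\tau_1$. By Eq. (9),

$$
F\le C\,\frac{\sin\tau}{\sin\tau_1}\qquad(\tau_1\le\tau\le\pi/2).
$$

Define $\Gamma_j\ge0$ by

$$
\Gamma_j^2=\int\min\left(\left|\frac x{\sin\tau}-e_ja\right|,\,a\right)^2n_j\,dx .
$$

At $\tau_1$, Lemmas 2 and 3 and Eq. (20) give

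$$
\Gamma_j\le\frac{\|z_jB_j\|}{\tan\tau_1}+a\left(\|\alpha_j\|+\|r_j\|\right)\le C\sqrt{1+h}.
$$

The continuity equation and the identity $xn_j\cos\tau-\mathcal J_j\sin\tau=\operatorname{Re}\bar\psi_jJ\psi_j$ imply

$$
\left|\frac{d\Gamma_j}{d\tau}\right|\le\frac{\sqrt{2F}}{\sin^2\tau}.
$$

The right side has integral at most $C/\sin\tau_1$ over $[\tau_1,\pi/2]$. Thus $\Gamma_j\le C\sqrt{1+h}$ at $t=\pi$.

At that time the mass of species $j$ in $|x-e_ja|\ge a$ is at most $\Gamma_j^2/a^2$. This region contains the half-line from which the cloud was released. Consequently

$$
1-P(\pi)\le\frac{\Gamma_1^2+\Gamma_2^2}{a^2}\le C\,\frac{1+h}{a^2}.
$$

Finally, $\|(x-e_ja)\psi_j\|\le Ca$, and so

$$
|\delta(\pi)+2a|\le\sum_j\Gamma_j\left(1+\frac{\|(x-e_ja)\psi_j\|}a\right)\le C\sqrt{1+h}.\qquad∎
$$

## VI. Discussion

Equation (7) locates the boundary between transmission and reflection at the first collision up to constant factors. The boundary is set by the collision energy, and it can exceed the static miscibility threshold by an arbitrarily large factor. The protocol of Ref. [1] holds $a$ fixed as the trap is tightened. Equation (8) then gives growth as $\sqrt{\omega_z}$, which accounts for the direction of the shift seen there. Theorem 3 gives the same frequency scaling for the time-averaged separation.

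The two sides of Eq. (7) differ in robustness. The reflection proof uses only the initial energies and the initial ordering. The transmission proof relies on the analyticity of the Gaussian data, which keeps the seed of the counterflow instability exponentially small. Thermal or quantum noise may therefore lower the threshold in an experiment.

Several questions remain open. We have not evaluated the constants in Theorem 1, and the bounds do not locate the transition numerically for the moderate separation $a=2$ shown in Fig. 1 of Ref. [1]. We do not prove that $h_c/a^2$ converges, or that the crossover becomes discontinuous. For repeated collisions our bounds agree in their dependence on $\omega_z$ but not on $a$, and they do not describe the long transients between the two regimes.

## References

[1] A. Wirthwein, S. Haas and S.-w. Chiow, *Collision dynamics of Bose-Einstein condensates*, arXiv:2203.11104.

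[2] R. Navarro, R. Carretero-González and P. G. Kevrekidis, *Phase separation and dynamics of two-component Bose-Einstein condensates*, Phys. Rev. A **80**, 023613 (2009).

[3] L. Wen, W. M. Liu, Y. Cai, J. M. Zhang and J. Hu, *Controlling phase separation of a two-component Bose-Einstein condensate by confinement*, Phys. Rev. A **85**, 043602 (2012).

[4] Y. Eto *et al.*, *Bouncing motion and penetration dynamics in multicomponent Bose-Einstein condensates*, arXiv:1511.01624.

[5] C. K. Law, C. M. Chan, P. T. Leung and M.-C. Chu, Phys. Rev. A **63**, 063612 (2001); H. Takeuchi, S. Ishino and M. Tsubota, Phys. Rev. Lett. **105**, 205301 (2010).

[6] W. K. Abou Salem, J. Fröhlich and I. M. Sigal, *Colliding solitons for the nonlinear Schrödinger equation*, Commun. Math. Phys. **291**, 151 (2009).

[7] J. Holmer, J. Marzuola and M. Zworski, *Fast soliton scattering by delta impurities*, Commun. Math. Phys. **274**, 187 (2007).

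[8] F. Planchon and L. Vega, *Bilinear virial identities and applications*, arXiv:0712.4076.

[9] B. Cassano and M. Tarulli, *$H^1$-scattering for systems of $N$-defocusing weakly coupled NLS equations in low space dimensions*, arXiv:1409.8416.

[10] R. Carles, *Remarks on nonlinear Schrödinger equations with harmonic potential*, Ann. Henri Poincaré **3**, 757 (2002). The lens transform goes back to U. Niederer, Helv. Phys. Acta **46**, 191 (1973).

[11] E. Grenier, *Semiclassical limit of the nonlinear Schrödinger equation in small time*, Proc. Amer. Math. Soc. **126**, 523 (1998).

[12] P. Gérard, *Remarques sur l'analyse semi-classique de l'équation de Schrödinger non linéaire*, Séminaire Équations aux Dérivées Partielles, École Polytechnique (1992–1993).

[13] R. Carles and C. Gallo, *WKB analysis of generalized derivative nonlinear Schrödinger equations without hyperbolicity*, arXiv:1612.04149.
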